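\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\Dd}{D_{\rd}}
\newcommand{\De}{D_{\re}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\markov}{\leftrightarrow}

\begin{document}

\title{A Short Proof of the Constrained Wyner-Ziv Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of the theorem of Lapidoth,
Mal\"ar, and Wigger on lossy compression with decoder side information
when the encoder must estimate the decoder's output. In the direct
part the encoder sends a waiting time modulo the number of messages.
In the converse the auxiliary random variable is the decoder's
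reconstruction rule at a random time. Its alphabet does not grow with
the blocklength, so no cardinality bound is needed, and neither is the
convexity or the continuity of the rate-distortions function.

Short proofs are also given of the same authors' formula for Gaussian
sources and of their extension to several distortion constraints.
\end{abstract}

\section{Introduction}

\IEEEPARstart{W}{yner} and Ziv \cite{WZ} found the least rate at which
a memoryless source can be described, to within a given distortion, to
a decoder that has side information. Their encoder does not see the
side information and so does not, in general, know what the decoder
will output. Steinberg \cite{Steinberg} found the least rate when the
encoder is required to know it. Lapidoth, Mal\"ar, and Wigger
\cite{LMW} bridged the two problems by asking the encoder only for an
estimate of the decoder's output. Their main theorem is a
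single-letter formula for the resulting trade-off between the rate and
the two distortions. Here we prove that theorem, in full generality,
from the law of large numbers and the basic properties of entropy.

The proof rests on two devices. For the direct part, the terminals
share one list of random points. The encoder picks a point by
rejection sampling and sends its position modulo the number of
messages. The point has exactly the desired law, and the probability
that the decoder stops at an earlier one is bounded by summing a
geometric waiting time. For the converse, we record only how the
decoder's $i$-th output depends on its $i$-th side-information symbol.
Every code, of whatever length, then yields a point in one fixed
compact set, and a limit point proves the theorem.

Both devices have a history. Rejection sampling from a shared list,
with the receiver accepting against a magnified version of its own
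distribution, is the method of Braverman and Rao \cite{BR}, whose
protocol is interactive and uses random hash functions. Related
samplers were applied to Wyner-Ziv coding by Phan, Khisti, and Louizos
\cite{PKL}, who also use the low-order bits of an index as a message,
and by Phan and Khisti \cite{PK}. Function-valued random variables are
Shannon's strategies \cite{Shannon}. Willems \cite{Willems} used them
to write the Wyner-Ziv function as a convex program; see also
\cite{DYW}, \cite{WK}. What we add is a stripped-down form of the
sampler, and the observation that reading the strategies directly off
the code removes the supporting results on which the converse of
\cite{LMW} depends.

Section~\ref{sec:discrete} contains the main theorem, a comparison
with earlier proofs, and the complete new proof. The other two coding
theorems of \cite{LMW} are treated afterwards: the Gaussian one in
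Section~\ref{sec:gauss}, and the one with several constraints in
Section~\ref{sec:many}.

\subsection{Notation}

We write $A^n$ for $(A_1,\ldots,A_n)$ and $A_i^j$ for
$(A_i,\ldots,A_j)$. A Markov chain is written
$A\markov B\markov C$. Logarithms are binary,
$\xi^+=\max\{\xi,0\}$, and $\log^+\xi=(\log\xi)^+$. IID means
independent and identically distributed.

\section{Discrete Sources and General Distortions}
\label{sec:discrete}

\subsection{Problem Statement}
\label{sec:problem}

Let $\set X$, $\set Y$, $\hat{\set X}$ be finite sets, let the pairs
$(X_i,Y_i)$ be IID of law $P_{XY}$ on $\set X\times\set Y$, and let
$d_\rd\colon\set X\times\hat{\set X}\to[0,\infty)$ and
$d_\re\colon\hat{\set X}\times\hat{\set X}\to[0,\infty)$ be given. A
code of blocklength $n$ consists of three deterministic maps. They
produce a message in a finite set $\set M$ and two sequences in
$\hat{\set X}^n$, the decoder's reconstruction and the encoder's
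estimate of it:
\begin{gather*}
M=f^{(n)}(X^n),\\
\hat X_\rd^n=\phi^{(n)}(M,Y^n),\qquad
\hat X_\re^n=\psi^{(n)}(X^n).
\end{gather*}
The code's empirical distortions are
\begin{equation*}
\Delta_\rd=\frac1n\sum_{i=1}^n d_\rd(X_i,\hat X_{\rd,i}),\quad
\Delta_\re=\frac1n\sum_{i=1}^n d_\re(\hat X_{\rd,i},\hat X_{\re,i}).
\end{equation*}
Fix $\Dd,\De\ge0$. A rate $R\ge0$ is \emph{achievable} if, for each
$\epsilon>0$ and all large $n$, some code satisfies
\begin{equation}\label{eq:ach}
\begin{gathered}
|\set M|\le2^{n(R+\epsilon)},\\
\E[\Delta_\rd]\le\Dd+\epsilon,\qquad
\E[\Delta_\re]\le\De+\epsilon.
\end{gathered}
\end{equation}
The \emph{rate-distortions function} $R(\Dd,\De)$ is the infimum of
the achievable rates. When finite, it is itself achievable, because of
the slack $\epsilon$. We keep the standing hypothesis of \cite{LMW}.

\begin{assumption}\label{ass}
Every $x\in\set X$ admits $\hat x_\rd,\hat x_\re\in\hat{\set X}$ with
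$d_\rd(x,\hat x_\rd)=d_\re(\hat x_\rd,\hat x_\re)=0$.
\end{assumption}

\subsection{Related Proofs}

The direct part in \cite{LMW} uses typical sequences and binning, and
its analysis is omitted. The shortest replacement known to us would
adapt Li and Anantharam's proof of the Wyner-Ziv theorem \cite{LA}.
That proof rests on their Poisson matching lemma, whose
finite-alphabet form is reviewed in \cite{Watanabe}. We need no
matching lemma: the union bound \eqref{eq:union} takes its place. The
price is a less sharp finite-blocklength bound, which does not affect
the theorem.

The larger saving is in the converse. In \cite{LMW} the auxiliary
variable is $(M,Y^{i-1},Y_{i+1}^n)$, whose alphabet grows with $n$.
The encoder's function is built by optimizing over the other $n-1$
source symbols. The proof then calls on the convexity and continuity
of the single-letter expression, and these are derived from a
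cardinality bound, a time-sharing construction, and two semicontinuity
arguments. The converse for the interactive extension \cite{RE} also
uses growing alphabets and a convexity lemma. We keep the usual
entropy inequality \cite{WZ}, \cite{EK}, and the idea from \cite{LMW}
of replacing the encoder's estimate by a best one. All the rest is
reduced to taking one convergent subsequence.

\subsection{Result}

Let $(X,Y)\sim P_{XY}$. Call $(Z,\phi,\psi)$ \emph{feasible} if $Z$
takes values in a finite set $\set Z$, if $Z\markov X\markov Y$, and
if the maps $\phi\colon\set Y\times\set Z\to\hat{\set X}$ and
$\psi\colon\set X\times\set Z\to\hat{\set X}$ satisfy
\begin{align*}
\E\bigl[d_\rd\bigl(X,\phi(Y,Z)\bigr)\bigr]&\le\Dd,\\
\E\bigl[d_\re\bigl(\phi(Y,Z),\psi(X,Z)\bigr)\bigr]&\le\De.
\end{align*}
Assumption~\ref{ass} provides a feasible triple with $Z=X$. The Markov
condition gives
\begin{equation}\label{eq:forms}
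\begin{split}
I(X;Z)-I(Y;Z)&=H(Z|Y)-H(Z|X)\\&=I(X;Z|Y).
\end{split}
\end{equation}

\begin{theorem}[Lapidoth, Mal\"ar, and Wigger \cite{LMW}]
\label{thm:main}
For all $\Dd,\De\ge0$,
\begin{equation}\label{eq:main}
R(\Dd,\De)=\min_{Z,\phi,\psi}\bigl(I(X;Z)-I(Y;Z)\bigr),
\end{equation}
where the minimum is over the feasible triples and is attained.
\end{theorem}

\begin{IEEEproof}
Section~\ref{sec:direct} shows that $I(X;Z|Y)$ is achievable for every
feasible triple. Section~\ref{sec:converse} shows that for every
achievable $R$ some feasible triple has $I(X;Z|Y)\le R$. Taking
$R=R(\Dd,\De)$ yields both the equality and a minimizer.
\end{IEEEproof}

\subsection{Proof of the Direct Part of Theorem~\ref{thm:main}}
\label{sec:direct}

The following lemma allows real $X$ and $Y$ so that it can be reused
in Section~\ref{sec:gauss}.

\begin{lemma}\label{lem:sample}
Let $Z\markov X\markov Y$, where $Z$ takes values in a finite set
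$\set Z$, and $X,Y$ are finite-valued or real. Let $R'>I(X;Z|Y)$. For
each $n$ there is a random list $C$, independent of $(X^n,Y^n)$, with
the following property. From $(X^n,C)$ one can compute
$Z^n\in\set Z^n$ and a message $M$ with at most $2^{nR'}$ values, and
from $(M,Y^n,C)$ one can compute $\hat Z^n\in\set Z^n$, such that
\begin{enumerate}
\item the triples $(X_i,Y_i,Z_i)$ are IID of law $P_{XYZ}$, and
\item $\Pr[\hat Z^n\ne Z^n]\to0$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Choose $r$ with $I(X;Z|Y)<r<R'$, and put
\begin{equation*}
L=\lfloor2^{nR'}\rfloor,\qquad \gamma=2^{nr},\qquad p=|\set Z|^{-n}.
\end{equation*}
Let $C=(C_1,C_2,\ldots)$ be IID points, uniform on
$\set Z^n\times[0,1]$. The encoder knows the first of the following
subsets of this space, and the decoder knows the second:
\begin{align*}
\set A&=\Bigl\{(z^n,t)\colon
 t\le\textstyle\prod_{i}P_{Z|X}(z_i|X_i)\Bigr\},\\
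\set B&=\Bigl\{(z^n,t)\colon
 t\le\gamma\textstyle\prod_{i}P_{Z|Y}(z_i|Y_i)\Bigr\}.
\end{align*}
The encoder finds the least $J$ with $C_J\in\set A$, takes $Z^n$ to be
the first component of $C_J$, and sends
\begin{equation*}
M=J\bmod L.
\end{equation*}
The decoder finds the least $j\equiv M\pmod L$ with $C_j\in\set B$ and
takes $\hat Z^n$ to be the first component of $C_j$. A search that
finds nothing returns the index $1$.

Given $(X^n,Y^n)$, the points are independent, and each lies in
$\set A$ with probability $p$ and in $\set B$ with probability at most
$\gamma p$. The encoder's search thus succeeds almost surely, and
$C_J$ is uniform on $\set A$. Hence $Z^n$ has the conditional law
$\prod_iP_{Z|X}(\cdot|X_i)$, which proves 1).

The decoder stops at $J$ unless $C_J\notin\set B$, or
$C_k\in\set B$ for some $k<J$ with $k\equiv J\pmod L$. Since
$C_J\in\set A$, the first event implies
\begin{equation*}
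\frac1n\sum_{i=1}^n
\log\frac{P_{Z|X}(Z_i|X_i)}{P_{Z|Y}(Z_i|Y_i)}>r.
\end{equation*}
By 1) and \eqref{eq:forms}, the summands are IID of mean
$I(X;Z|Y)<r$, so the probability of this event tends to zero.

As to the second event, for fixed $k<j$ the probability that
$C_k\in\set B$ and $J=j$ is at most $\gamma p\cdot(1-p)^{j-2}\cdot p$.
At most $(j-1)/L$ indices $k<j$ are congruent to $j$. The second event
therefore has probability at most
\begin{equation}\label{eq:union}
\frac{\gamma}{L}\sum_{j\ge2}(j-1)\,p^2(1-p)^{j-2}=\frac{\gamma}{L},
\end{equation}
which tends to zero because $r<R'$.
\end{IEEEproof}

Now fix a feasible triple and $\epsilon>0$. Apply the lemma with
$R'=I(X;Z|Y)+\epsilon$, and set
\begin{equation*}
\hat X_{\rd,i}=\phi(Y_i,\hat Z_i),\qquad
\hat X_{\re,i}=\psi(X_i,Z_i).
\end{equation*}
When $\hat Z^n=Z^n$, the distortions $\Delta_\rd$ and $\Delta_\re$
coincide with averages of IID variables whose means are at most $\Dd$
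and $\De$. The total excess
\begin{equation}\label{eq:excess}
S=(\Delta_\rd-\Dd)^++(\Delta_\re-\De)^+
\end{equation}
therefore tends to zero in probability. It is uniformly bounded, so
$\E[S]<\epsilon$ for all large $n$. For each such $n$ there is a list
$c$ with $\E[S\,|\,C=c]<\epsilon$. Because $C$ is independent of
$(X^n,Y^n)$, fixing $C=c$ gives a deterministic code satisfying
\eqref{eq:ach} with $R=I(X;Z|Y)$.

\subsection{Proof of the Converse to Theorem~\ref{thm:main}}
\label{sec:converse}

Let $R$ be achievable, fix $\epsilon>0$, and take a code satisfying
\eqref{eq:ach}. Let $\set Z$ be the finite set of all maps from
$\set Y$ to $\hat{\set X}$. Define $Z_i\in\set Z$ to be the rule that
the decoder applies to $Y_i$,
\begin{equation*}
Z_i\colon y\mapsto\phi_i^{(n)}\bigl(M,(Y^{i-1},y,Y_{i+1}^n)\bigr),
\end{equation*}
where $\phi_i^{(n)}$ is the $i$-th component of $\phi^{(n)}$. Thus
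$\hat X_{\rd,i}=Z_i(Y_i)$. Let $Q$ be uniform on $\{1,\ldots,n\}$ and
independent of $(X^n,Y^n)$, and put
\begin{equation*}
(X,Y,Z,U)=(X_Q,Y_Q,Z_Q,\hat X_{\re,Q}).
\end{equation*}

The pair $(Z_i,\hat X_{\re,i})$ is a function of
$(X^n,Y^{i-1},Y_{i+1}^n)$, and given that tuple $Y_i$ has the law
$P_{Y|X}(\cdot|X_i)$. So
$(Z_i,\hat X_{\re,i})\markov X_i\markov Y_i$. Averaging over $i$ shows
that the law of $(X,Y,Z,U)$ has the form
\begin{equation}\label{eq:law}
P_{XY}(x,y)\,W(z,u|x)
\end{equation}
for a stochastic matrix $W$ from $\set X$ to
$\set Z\times\hat{\set X}$. The distortion constraints in
\eqref{eq:ach} say that
\begin{align}
\E\bigl[d_\rd\bigl(X,Z(Y)\bigr)\bigr]&\le\Dd+\epsilon,\label{eq:c1}\\
\E\bigl[d_\re\bigl(Z(Y),U\bigr)\bigr]&\le\De+\epsilon,\label{eq:c2}
\end{align}
and the rate constraint gives
\begin{align}
R+\epsilon&\ge\frac1nI(X^n;M|Y^n)\nonumber\\
&=H(X|Y)-\frac1nH(X^n|M,Y^n)\nonumber\\
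&\overset{(a)}{\ge}H(X|Y)-\frac1n\sum_{i=1}^nH(X_i|Y_i,Z_i)\nonumber\\
&=H(X|Y)-H(X|Y,Z,Q)\nonumber\\
&\overset{(b)}{\ge}I(X;Z|Y).\label{eq:c3}
\end{align}
Here $(a)$ uses the subadditivity of entropy and the fact that
$(Y_i,Z_i)$ is a function of $(M,Y^n)$, and $(b)$ drops the
conditioning on $Q$.

The matrices $W$ range over a compact set that depends on neither $n$
nor $\epsilon$, and the two expectations and $I(X;Z|Y)$ are continuous
in $W$. Let $\epsilon\to0$ along a sequence for which $W$ converges.
The limit is a law of the form \eqref{eq:law} that satisfies
\eqref{eq:c1}--\eqref{eq:c3} with $\epsilon=0$.

It remains to remove $U$. Put $\phi(y,z)=z(y)$, and let $\psi(x,z)$ be
a value of $u$ that minimizes the inner sum in
\begin{multline*}
\E\bigl[d_\re\bigl(Z(Y),U\bigr)\bigr]\\
=\sum_{x,z,u}W(z,u|x)\sum_yP_{XY}(x,y)\,d_\re\bigl(z(y),u\bigr).
\end{multline*}
Replacing $U$ by $\psi(X,Z)$ cannot increase this expectation. So
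$(Z,\phi,\psi)$ is feasible and $I(X;Z|Y)\le R$. This completes the
proof of Theorem~\ref{thm:main}.

\section{Gaussian Sources and Quadratic Distortions}
\label{sec:gauss}

\subsection{Setup}

Now let all alphabets be the real line, let the maps of a code be
measurable, and let both distortions be the squared error. Let
$Y=X+N$, where $X$ and $N$ are independent centered Gaussians of
positive variances $\sigma_X^2$ and $\sigma_N^2$. The conditional
variance of $X$ given $Y$ is
\begin{equation*}
V=\bigl(\sigma_X^{-2}+\sigma_N^{-2}\bigr)^{-1}.
\end{equation*}
Write $R^{\mathrm G}(\Dd,\De)$ for the rate-distortions function.

\subsection{Related Work}

The linear reconstructions used below and the identity \eqref{eq:orth}
come from \cite{LMW}. There the direct part is proved with codes on
spheres, and the converse by single-letterizing and then maximizing a
conditional entropy. Lemma~\ref{lem:sample} replaces the first
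argument, and one linear estimate replaces the second.

\subsection{Result}

\begin{theorem}[Lapidoth, Mal\"ar, and Wigger \cite{LMW}]
\label{thm:gauss}
Let $\Dd>0$ and $\De\ge0$. If $\sigma_N\sqrt{\De}\ge\min\{\Dd,V\}$,
then $R^{\mathrm G}(\Dd,\De)=\frac12\log^+(V/\Dd)$. Otherwise
\begin{equation*}
R^{\mathrm G}(\Dd,\De)=\frac12\log^+
\frac{V\bigl(\sigma_N^2+\Dd-2\sigma_N\sqrt{\De}\bigr)}
     {\sigma_N^2(\Dd-\De)}.
\end{equation*}
\end{theorem}

To treat the cases together, put $s=\min\{\sigma_N\sqrt{\De},\Dd,V\}$,
$\alpha=\Dd-s\ge0$, $\beta=\sigma_N^2-s>0$, and
\begin{equation}\label{eq:G}
G=s+\frac{\alpha\beta}{\alpha+\beta}
=\frac{\sigma_N^2\Dd-s^2}{\sigma_N^2+\Dd-2s}>0.
\end{equation}
Both formulas then equal $\frac12\log^+(V/G)$. In the second case,
substitute $s=\sigma_N\sqrt{\De}$. In the first, either $s=\Dd$ and
$G=\Dd$, or $s=V\le\min\{G,\Dd\}$ and both expressions vanish.

\subsection{The Direct Part of Theorem~\ref{thm:gauss}}

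Put $b=s/\sigma_N^2<1$ and $\theta=(\Dd-b^2\sigma_N^2)/(1-b)^2$. By
\eqref{eq:G}, $\theta>0$ and $1/\theta+1/\sigma_N^2=1/G$. Write
$X=X'+X''$, where $X',X'',N$ are independent centered Gaussians and
$X''$ has variance $\min\{\theta,\sigma_X^2\}$. Then
\begin{align*}
I(X;X'|Y)&=\frac12\log\Bigl(\frac{V}{\min\{\theta,\sigma_X^2\}}
 +\frac{V}{\sigma_N^2}\Bigr)\\
&=\frac12\log^+\frac VG.
\end{align*}
The variable $X-bY-(1-b)X'=(1-b)X''-bN$ has second moment at most
$\Dd$. Given $\epsilon>0$, let $Z$ be a finite-valued quantization of
$(1-b)X'$ so fine that $\E[(X-bY-Z)^2]\le\Dd+\epsilon/2$. Then
$Z\markov X\markov Y$ and $I(X;Z|Y)\le I(X;X'|Y)$.

Apply Lemma~\ref{lem:sample} with $R'=I(X;X'|Y)+\epsilon$, and set
\begin{equation*}
\hat X_{\rd,i}=bY_i+\hat Z_i,\qquad \hat X_{\re,i}=bX_i+Z_i.
\end{equation*}
Since $\set Z$ is finite, $\frac1n\sum_i\E[(\hat Z_i-Z_i)^2]\to0$. By
the Cauchy-Schwarz inequality, $\Delta_\rd$ and $\Delta_\re$ thus
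differ by $o(1)$ in $L^1$ from the averages of $(X_i-bY_i-Z_i)^2$ and
of $b^2N_i^2$. These IID averages converge in $L^1$ to their means.
The first mean is at most $\Dd+\epsilon/2$, and the second is
$s^2/\sigma_N^2\le\De$. So the excess \eqref{eq:excess} has
$\E[S]<\epsilon$ for all large $n$, and we fix the list as in
Section~\ref{sec:direct}.

\subsection{The Converse to Theorem~\ref{thm:gauss}}

Let $R$ be achievable, take a code satisfying \eqref{eq:ach}, and fix
$\lambda\in[0,1]$. The estimate
$\tilde X_i=(1-\lambda)\hat X_{\rd,i}+\lambda Y_i$ is a function of
$(M,Y^n)$, and its error is
\begin{equation*}
X_i-\tilde X_i=(1-\lambda)(X_i-\hat X_{\rd,i})-\lambda N_i.
\end{equation*}
Because $N_i$ is centered and independent of $X^n$,
\begin{equation}\label{eq:orth}
\E\bigl[(\hat X_{\rd,i}-X_i)N_i\bigr]
=\E\bigl[(\hat X_{\rd,i}-\hat X_{\re,i})N_i\bigr].
\end{equation}
By the Cauchy-Schwarz inequality, the average of \eqref{eq:orth} over
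$i$ is at most $\sigma_N\sqrt{\De+\epsilon}$. Hence
$\frac1n\sum_i\E[(X_i-\tilde X_i)^2]$ is at most
\begin{multline*}
g_\epsilon=(1-\lambda)^2(\Dd+\epsilon)+\lambda^2\sigma_N^2\\
+2\lambda(1-\lambda)\sigma_N\sqrt{\De+\epsilon}.
\end{multline*}
Gaussians maximize differential entropy for a given second moment, so
\begin{align*}
n(R+\epsilon)&\ge I(X^n;M|Y^n)\\
&\ge h(X^n|Y^n)-h(X^n-\tilde X^n)
\ge\frac n2\log\frac{V}{g_\epsilon}.
\end{align*}
Letting $\epsilon\to0$ and recalling that $R\ge0$, we get
$R\ge\frac12\log^+(V/g_0)$. In the first case of the theorem take
$\lambda=0$, so that $g_0=\Dd$. In the second,
$g_0=s+(1-\lambda)^2\alpha+\lambda^2\beta$, and
$\lambda=\alpha/(\alpha+\beta)$ gives $g_0=G$.

\section{Several General Constraints}
\label{sec:many}

\subsection{Problem Statement}

We return to finite alphabets. The terminals may now have different
reconstruction alphabets $\hat{\set X}_\rd$ and $\hat{\set X}_\re$.
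There are $K\ge1$ nonnegative distortion functions
$d_k(x,\hat x_\rd,\hat x_\re)$ with allowed levels $D_k\ge0$. For
every $x$, some pair $(\hat x_\rd,\hat x_\re)$ is assumed to make all
$K$ of them vanish. Achievability is defined as in
Section~\ref{sec:problem}, with one distortion constraint for each
$k$.

\subsection{Result}

\begin{theorem}[Lapidoth, Mal\"ar, and Wigger \cite{LMW}]
\label{thm:many}
The least achievable rate is the minimum of $I(X;Z)-I(Y;Z)$ over all
finite-valued $U,Z$ with $(U,Z)\markov X\markov Y$ and all maps
$\phi,\psi$ such that, for every $k$,
\begin{equation*}
\E\bigl[d_k\bigl(X,\phi(Y,Z),\psi(X,Z,U)\bigr)\bigr]\le D_k.
\end{equation*}
\end{theorem}

\begin{IEEEproof}
For the direct part, append $n$ independent uniform variables to the
list of Lemma~\ref{lem:sample}. The encoder uses the $i$-th of them to
draw $U_i$ from $P_{U|XZ}(\cdot|X_i,Z_i)$, and it outputs
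$\psi(X_i,Z_i,U_i)$. The quadruples $(X_i,Y_i,Z_i,U_i)$ are IID of law
$P_{XYZU}$, so the argument of Section~\ref{sec:direct} applies with
$K$ terms in \eqref{eq:excess}.

For the converse, follow Section~\ref{sec:converse} with $\set Z$ the
set of maps from $\set Y$ to $\hat{\set X}_\rd$, with
$U\in\hat{\set X}_\re$, and with \eqref{eq:c1} and \eqref{eq:c2}
replaced by the $K$ inequalities
$\E[d_k(X,Z(Y),U)]\le D_k+\epsilon$. Instead of removing $U$ at the
end, take $\phi(y,z)=z(y)$ and $\psi(x,z,u)=u$.
\end{IEEEproof}

None of our proofs uses a cardinality bound. Such bounds do help in
evaluating the formulas, so we record them.

\begin{proposition}[Cardinality Bounds]\label{prop:card}
The minimum in Theorem~\ref{thm:main} is attained with
$|\set Z|\le|\set X|+2$. The minimum in Theorem~\ref{thm:many} is
attained with $|\set Z|\le|\set X|+K$ and with $U$ in an alphabet of
size $|\set U|\le K$.
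\end{proposition}

\begin{IEEEproof}
See Appendix~\ref{app:card}.
\end{IEEEproof}

The bound on $\set U$ is that of \cite{LMW}. The bounds on $\set Z$
imply the ones stated there, namely $|\set X|+3$ and
$|\set X||\set U|+K+1$.

\appendices

\section{Proof of Proposition~\ref{prop:card}}
\label{app:card}

This is the usual support argument \cite{EK}, in linear-programming
form. Suppose that the constraints $w\ge0$, together with $m$ further
linear equations or inequalities, define a nonempty bounded
polyhedron. A linear function is then optimized at a vertex, and a
vertex has at most $m$ nonzero coordinates.

Take a minimizer in Theorem~\ref{thm:many}, discard letters of
probability zero, and consider the laws
\begin{equation*}
w(z)\,P_{XU|Z}(x,u|z)\,P_{Y|X}(y|x),\qquad w\ge0.
\end{equation*}
Impose the $|\set X|$ equations $\sum_zw(z)P_{X|Z}(x|z)=P_X(x)$, which
force $\sum_zw(z)=1$, and the $K$ distortion constraints. All of these
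are linear in $w$, and $w=P_Z$ satisfies them. The entropy $H(X|Y,Z)$
is also linear in $w$, while $H(X|Y)$ is fixed. A vertex that
maximizes $H(X|Y,Z)$ thus gives a minimizer with
$|\set Z|\le|\set X|+K$. The same argument with $U$ constant and $K=2$
handles Theorem~\ref{thm:main}.

Next fix $(x,z)$. The $K$ expected distortions given $(X,Z)=(x,z)$ are
linear in $w=P_{U|XZ}(\cdot|x,z)$. Minimize the first of them, subject
to $\sum_uw(u)=1$ and to the other $K-1$ not increasing. An optimal
vertex uses at most $K$ values of $u$. Since $\psi$ sees $(x,z)$,
these values can be renamed $1,\ldots,K$ separately for each $(x,z)$.
The law of $(X,Y,Z)$, and hence the rate, is unchanged.

\end{document}
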